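\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,booktabs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Met}{\mathbf{Met}}
\newcommand{\GMet}{\mathbf{GMet}}
\newcommand{\FRel}{\mathbf{FRel}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Terms}[1]{\mathrm{Terms}_\Sigma(#1)}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Finite Proofs in Universal Quantitative Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantitative equational theory is compact if its consequences can be derived without the infinitary rule of quantitative equational logic. We prove that a theory whose distances depend continuously on the context has a compact axiomatisation if and only if its monad preserves isometric embeddings, that is, if and only if its distance has a Kantorovich dual formula. For non-contractive axioms, the same condition characterises compactness of the given axioms. We then classify the compact theories obtained from ordinary varieties by requiring the operations to be nonexpansive for the $\ell^p$ product metric. They are given by quadratic equations for $p=1$, by linear equations for $1<p<\infty$, and by two pullback conditions for $p=\infty$. In each case compactness forces the free distance to be an optimal transport cost. Consequences include a converse to Graev's theorem on free groups and the undecidability of compactness.
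\end{abstract}

\maketitle

\section{Introduction}

An equation that follows from a set of equations follows by a finite calculation. This consequence of Birkhoff's completeness theorem allows equational arguments about programs to be stored, checked and searched for by a machine.

Quantitative algebra, due to Mardare, Panangaden and Plotkin \cite{MPP16}, extends such arguments to program distances. Its judgments $s=_\epsilon t$ bound the distance between two terms. Mio, Sarkis and Vignudelli \cite{MSV24} gave the theory a general form, with a complete deductive system, and proved that it can axiomatise every lifting of a finitary monad to metric spaces. Proofs, however, are no longer finite, because completeness requires the rule
\[
\frac{s=_{\epsilon_i}t\quad\text{for all } i\in I}{s=_{\inf_i\epsilon_i}t}.\tag{Inf}
\]

Mio \cite{Mio25} calls a theory \emph{compact} when all its consequences have finite proofs. He proved that the theory of the Kantorovich distance is compact, and observed that the same holds for the Hausdorff and Hausdorff--Kantorovich distances. He asked what these examples have in common, which conditions on the axioms or on the monad guarantee compactness, and what compactness implies about the monad. Mio and Riba \cite{MR26} characterised compactness by comparing the monad of a theory with a second monad, built from its finitely provable consequences. We look for conditions that do not refer to provability.

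The relevant phenomenon already appears in abelian groups with an invariant metric and the law $z+z+z=0$. If $x_1,x_2,x_3$ are at mutual distance $r\le\frac12$, the best bound on the distance from $x_1+x_2+x_3$ to $0$ is $2r$. If the context also contains a point $z$ at distance $r/2$ from each $x_i$, the bound drops to $3r/2$, although $z$ occurs in neither term. We call a theory \emph{local} if such auxiliary points never improve a bound. Under a continuity hypothesis satisfied by the standard examples, we prove:
\begin{center}
the theory has a compact axiomatisation $\quad\Longleftrightarrow\quad$ the theory is local.
\end{center}
Thus, if finitely many auxiliary points always suffice, then none is ever needed.

\subsection{Contributions}

Our results are the following.
\begin{enumerate}[(I)]
\item We prove the equivalence above. Locality says that the monad preserves isometric embeddings, which is the condition known in coalgebra to characterise Kantorovich functors \cite{GHNSW23}. The existence of finite proofs therefore implies a dual formula for the distance.
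\item For non-contractive axioms we show that no change of axioms is needed. In particular, a finite set of unconditional axioms with nonexpansive operations, as in \cite{MPP16}, is compact exactly when it is local.
\item For every ordinary variety and every $1\le p\le\infty$, we give a necessary and sufficient algebraic condition for compactness when the operations are $\ell^p$-nonexpansive. We also give a criterion for the contractive theories of $p$-Wasserstein type, $1<p<\infty$.
\item We deduce that every variety of lattices is compact for the maximum metric, and that no nontrivial variety of groups or rings is. For the sum metric, exactly four varieties of groups are compact. Compactness is undecidable for every $p$.
\item We extend the implication from compactness to locality to fuzzy relations and to the usual categories of generalised metric spaces.
\end{enumerate}

\subsection{Organisation of the Paper}

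Section~\ref{sec:background} fixes the logic, and Section~\ref{sec:results} states the main theorems. Results (I) and (II) are proved in Sections~\ref{sec:locality} and~\ref{sec:finite}. Result (III) occupies Sections~\ref{sec:matchings} and~\ref{sec:couplings}. Results (IV) and (V) are proved in Sections~\ref{sec:applications} and~\ref{sec:gmet}. Section~\ref{sec:comparison} discusses earlier work, and Section~\ref{sec:conclusion} lists what remains open.

\section{Technical Background}\label{sec:background}

\subsection{Quantitative Algebras}

As in \cite{MSV24}, distances take values in $[0,1]$. Products of spaces carry the maximum metric. Until Section~\ref{sec:gmet} we work in the category $\Met$ of metric spaces and nonexpansive maps.

Fix a possibly infinite signature $\Sigma$ of finitary operations. For $s\in\Terms X$ and a map $h$ defined on $X$, we write $hs$ for the result of replacing each $x$ by $h(x)$. A \emph{quantitative algebra} is a $\Sigma$-algebra with a metric on its carrier. No compatibility between the two structures is assumed.

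An \emph{axiom} has the form
\[
\{x_i=_{\epsilon_i}y_i\}_{i\in I}\Rightarrow s=_\epsilon t
\qquad\text{or}\qquad
\{x_i=_{\epsilon_i}y_i\}_{i\in I}\Rightarrow s=t,
\]
where the $x_i,y_i$ are variables. It is read as a universally quantified implication, with $a=_\epsilon b$ meaning $d(a,b)\le\epsilon$. These are the judgments of \cite{MSV24} with the context written as a set of premises \cite[\S9.1]{MSV24}. The \emph{bound} of the axiom is $\epsilon$ in the first case and $0$ in the second. The axiom is \emph{unconditional} if $I=\emptyset$.

A \emph{scheme} with monotone \emph{bound function} $\varphi\colon[0,1]^n\to[0,1]$ is a family of axioms
\[
x_1=_{\epsilon_1}y_1,\dots,x_n=_{\epsilon_n}y_n\Rightarrow s=_{\varphi(\vec\epsilon)}t,
\qquad\text{one for each }\vec\epsilon\in[0,1]^n.
\]
A \emph{theory} $\Phi$ is a class of axioms. Two theories are \emph{equivalent} if they have the same models.

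For a metric space $X$, called the \emph{context}, and $s,t\in\Terms X$, put
\[
D_X(s,t)=\sup\bigl\{d_A(\sem s_\tau,\sem t_\tau)\ \big|\ A\text{ a model of }\Phi,\ \tau\colon X\to A\text{ nonexpansive}\bigr\}.
\]
So $\Phi$ entails $\forall(X,d).\,s=_\epsilon t$ exactly when $D_X(s,t)\le\epsilon$. The free model $TX$ is the metric quotient of $(\Terms X,D_X)$, and $T$ is the monad of $\Phi$ \cite[\S\S5, 6, 8]{MSV24}. By the definition of $D$,
\begin{equation}\label{eq:functor}
D_Y(hs,ht)\le D_X(s,t)\qquad\text{for every nonexpansive }h\colon X\to Y.
\end{equation}
For closed terms, $D_X(s,t)$ does not depend on $X$, since every model is then nonempty and admits a constant interpretation.

\begin{lem}[Comparison]\label{lem:comparison}
Let $\delta$ be a pseudometric on $\Terms X$ with $\delta(x,y)\le d(x,y)$ for $x,y\in X$. Suppose that $\delta$ satisfies all substitution instances of the axioms of $\Phi$, with equality read as distance $0$, and that distance $0$ is a congruence. Then $\delta\le D_X$.
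\end{lem}

\begin{proof}
The metric quotient of $(\Terms X,\delta)$ is a model of $\Phi$, and the canonical map from $X$ into it is nonexpansive.
\end{proof}

In all our uses of this lemma, the congruence condition follows from the axioms.

\subsection{Finite Proofs}

A \emph{derivation over $X$} derives formulas $s=t$ and $s=_\epsilon t$, for $s,t\in\Terms X$, by (Inf) and the following rules.
\begin{itemize}
\item[(Var)] $x=_{d(x,y)}y$ for $x,y\in X$.
\item[(Eq)] Equality is a congruence, and equal terms may be exchanged on either side of $=_\epsilon$.
\item[(Up)] $s=_1t$, and from $s=_\epsilon t$ infer $s=_{\epsilon'}t$ for $\epsilon'\ge\epsilon$.
\item[(Met)] $s=_0s$; from $s=_0t$ infer $s=t$; from $s=_\epsilon t$ infer $t=_\epsilon s$.
\item[(Tri)] From $s=_au$ and $u=_bt$ infer $s=_{\min(1,a+b)}t$.
\item[(Ax)] From the premises of a substitution instance of an axiom, infer its conclusion.
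\end{itemize}
This is the Horn form of the system of \cite{MSV24}, as used in \cite{MR26}. It is sound. It is also complete, because the terms modulo derivable equality, with the least derivable bound as distance, form a model.

\begin{defi}[Compact theory {\cite{Mio25,MR26}}]
A \emph{finite proof} is a derivation that uses neither (Inf) nor an axiom with infinitely many premises. A theory is \emph{compact} if, for every $X$ and all $s,t\in\Terms X$, the formula $s=_{D_X(s,t)}t$ has a finite proof over $X$.
\end{defi}

By (Up) and (Met), every valid formula of a compact theory has a finite proof.

Call a monotone function $\varphi\colon[0,1]^n\to[0,1]$ \emph{inflationary} if $\varphi(\vec\epsilon)\ge\max_i\epsilon_i$. We use the following special case of Higman's theorem on ordered algebras.

\begin{prop}[{\cite{Hig52}}]\label{prop:higman}
The closure of a well-ordered subset of $[0,1]$ under finitely many inflationary functions is well-ordered.
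\end{prop}

\section{Presentation of the Results}\label{sec:results}

\subsection{General Theories}

\begin{defi}
A theory is called:
\begin{itemize}
\item \emph{local} if $D_X(s,t)=D_Y(s,t)$ whenever $X$ is a subspace of $Y$ and $s,t\in\Terms X$, that is, if $T$ preserves isometric embeddings;
\item \emph{finitely witnessed} if, for all $Y$ and $s,t\in\Terms Y$, some finite subspace $X$ containing the points of $s$ and $t$ has $D_X(s,t)=D_Y(s,t)$;
\item \emph{Kantorovich} if, for all $X$ and $s,t\in\Terms X$,
\[
D_X(s,t)=\sup_{n,f,\lambda}\bigl|\lambda[fs]-\lambda[ft]\bigr|,
\]
where $f\colon X\to[0,1]^n$ and $\lambda\colon T([0,1]^n)\to[0,1]$ are nonexpansive;
\item \emph{continuous} if, for every finite set $X$ and all $s,t\in\Terms X$, the map $d\mapsto D_{(X,d)}(s,t)$ is continuous on the set of metrics on $X$.
\end{itemize}
\end{defi}

Continuity is easy to check on the axioms (Lemma~\ref{lem:scaling}). It holds for every combination of unconditional axioms with Lipschitz, H\"older and Wasserstein schemes.

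\begin{thm}[Compactness and locality]\label{thm:main}
For a continuous theory $\Phi$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Phi$ is equivalent to a compact theory.
\item Some compact theory, in a signature containing $\Sigma$, assigns the same distances as $\Phi$ to all $\Sigma$-terms.
\item $\Phi$ is finitely witnessed.
\item $\Phi$ is local.
\item $\Phi$ is Kantorovich.
\end{enumerate}
\end{thm}

\begin{defi}
A theory is \emph{non-contractive} if it consists of
\begin{itemize}
\item axioms with finitely many premises, whose bounds form a well-ordered set, and
\item schemes whose bound functions are composites of members of one finite set of inflationary functions.
\end{itemize}
\end{defi}

\begin{thm}[Compactness of the given axioms]\label{thm:given}
A continuous non-contractive theory is compact if and only if it is local.
\end{thm}

\subsection{Theories Obtained from Varieties}

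For $1\le p\le\infty$, let $N_p$ consist of the schemes
\[
\{x_i=_{\epsilon_i}y_i\}_{i\le n}\Rightarrow op(\vec x)=_{\min(1,\|\vec\epsilon\|_p)}op(\vec y),
\]
one for each operation of arity $n\ge1$. The case $p=\infty$ is the requirement of \cite{MPP16}. The case $p=1$ says that operations are nonexpansive in each argument separately.

Let $E$ be a set of ordinary equations, and write $\equiv_E$ for provable equality in ordinary equational logic. A pair of terms $(u,v)$, or an unconditional axiom relating them, is \emph{quadratic} if each variable occurs at most twice in $u$ and $v$ together. It is \emph{linear} if each variable occurs at most once in $u$ and at most once in $v$. We also consider two properties of $E$.
\begin{description}
\item[Independence] If $u\equiv_Ev$ and $z$ does not occur in $v$, then the equation remains provable when the occurrences of $z$ in $u$ are replaced by distinct fresh variables.
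\item[Gluing] Let $f\colon A\to C$ and $g\colon B\to C$ be surjections, $s\in\Terms A$ and $t\in\Terms B$. If $fs\equiv_Egt$, then some $w\in\Terms{A\times_CB}$ has $\pi_1w\equiv_Es$ and $\pi_2w\equiv_Et$.
\end{description}

\begin{thm}[Classification]\label{thm:classification}
Let $E$ be any set of equations.
\begin{enumerate}[(1)]
\item $E\cup N_1$ is compact if and only if $E$ is equivalent to a set of quadratic equations.
\item For $1<p<\infty$, $E\cup N_p$ is compact if and only if $E$ is equivalent to a set of linear equations.
\item $E\cup N_\infty$ is compact if and only if $E$ satisfies Independence and Gluing.
\end{enumerate}
More generally, let $U$ be a set of unconditional axioms whose bounds form a well-ordered set. Then $U\cup N_1$ is compact if and only if it is equivalent to $Q\cup N_1$ for a set $Q$ of quadratic unconditional axioms.
\end{thm}

The proofs give explicit formulas \eqref{eq:quadratic}, \eqref{eq:linear} and \eqref{eq:bottleneck} for the distance in all these compact theories. The criterion for theories of Wasserstein type is Theorem~\ref{thm:averages}. The following table, justified in Section~\ref{sec:applications}, shows when $E\cup N_p$ is compact for some familiar varieties.

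\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
Variety & $p=1$ & $1<p<\infty$ & $p=\infty$\\
\midrule
Monoids, commutative monoids & yes & yes & yes\\
Groups, abelian groups, groups of exponent $2$ & yes & no & no\\
Semilattices, nontrivial varieties of lattices & no & no & yes\\
Rings, Boolean algebras & no & no & no\\
All other nontrivial varieties of groups & no & no & no\\
\bottomrule
\end{tabular}
\end{center}

\section{Compactness and Locality}\label{sec:locality}

In this section we give a criterion for continuity, prove Theorem~\ref{thm:main}, and examine the role of its hypothesis.

\subsection{Continuous Theories}

Call $\varphi$ \emph{subhomogeneous} if $c\,\varphi(\vec\epsilon)\le\varphi(c\vec\epsilon)$ for $0<c\le1$. Concave functions and truncated norms have this property.

\begin{lem}\label{lem:scaling}
A theory consisting of unconditional axioms and of schemes with subhomogeneous bound functions is continuous.
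\end{lem}

\begin{proof}
If $(A,d_A)$ is a model and $0<c\le1$, then $(A,c\,d_A)$ is a model. This is clear for unconditional axioms. For a scheme, let $\vec a$ be the $d_A$-distances of the pairs in the premises. If $c\vec a\le\vec\epsilon$, the rescaled distance in the conclusion is at most $c\,\varphi(\vec a)\le\varphi(c\vec a)\le\varphi(\vec\epsilon)$.

If $c\,d\le d'$, a nonexpansive map $(X,d)\to(A,d_A)$ is also nonexpansive as a map $(X,d')\to(A,c\,d_A)$. Hence
\begin{equation}\label{eq:scaling}
c\,d\le d'\quad\Longrightarrow\quad c\,D_{(X,d)}\le D_{(X,d')}.
\end{equation}
For finite $X$ and fixed $c<1$, every metric $d'$ close enough to $d$ satisfies both $c\,d\le d'$ and $c\,d'\le d$. Continuity follows.
\end{proof}

\subsection{Removing Auxiliary Points}

We push the auxiliary points gradually away from the points that occur in the terms. To show that the distance between the terms does not change, we place infinitely many stages of this motion in a single context.

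Let $M^\circ$ be the ultrametric space on $[0,1]$ in which distinct points $a,b$ are at distance $\max(a,b)$.

\begin{prop}\label{prop:key}
A continuous, finitely witnessed theory is local.
\end{prop}

\begin{proof}
Let $s,t\in\Terms Y$, and let $X$ be the finite subspace of points occurring in $s$ or $t$. It suffices to prove $D_X(s,t)=D_Y(s,t)$, because by \eqref{eq:functor} every intermediate subspace gives an intermediate value. Since the theory is finitely witnessed, we may assume that $Y$ is finite. We omit the arguments $(s,t)$ from now on.

Put $Z=Y\setminus X$. For $R\subseteq[0,1]$ consider the subspace
\[
Y[R]=(X\times\{0\})\cup(Z\times R)\ \subseteq\ Y\times M^\circ,
\]
in which we identify $X$ with $X\times\{0\}$. Let $g(r)=D_{Y[\{r\}]}$. We record four facts.
\begin{enumerate}[(a)]
\item $g$ is continuous, since the spaces $Y[\{r\}]$ form a continuous family of metrics on one finite set.
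\item $g(0)=D_Y$, since $Y[\{0\}]$ is a copy of $Y$.
\item $g(1)=D_X$. Indeed, a nonexpansive interpretation $\tau$ of $X$ in a model extends to $Y[\{1\}]$ by sending all of $Z\times\{1\}$ to $\sem s_\tau$.
\item If $R\subseteq[r,1]$, then $g(r)\le D_{Y[R]}$. Indeed, the map $Y[R]\to Y[\{r\}]$ that fixes $X$ and sends $(z,\rho)$ to $(z,r)$ is nonexpansive. In particular, $g$ is nondecreasing.
\end{enumerate}
By (a), there is a largest $r$ with $g(r)=g(0)$. Suppose that $r<1$. Choose a sequence $1\ge r_0>r_1>\cdots$ converging to $r$, and let $W=Y[\{r_0,r_1,\dots\}]$. Each $Y[\{r_n\}]$ is a subspace of $W$, so
\[
D_W\le\inf_n g(r_n)=g(r).
\]
The value $D_W$ is attained on a finite subspace of $W$, and hence on $Y[\{r_0,\dots,r_n\}]$ for some $n$. By (d),
\[
g(r)\le g(r_n)\le D_{Y[\{r_0,\dots,r_n\}]}=D_W\le g(r).
\]
As $r_n>r$, this contradicts the choice of $r$. Therefore $r=1$, and $D_X=D_Y$ by (b) and (c).
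\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(4)$ is Proposition~\ref{prop:key}.

$(2)\Rightarrow(3)$. A finite proof of $s=_{D_Y(s,t)}t$ in the compact theory mentions a finite set $X$ of points of $Y$. It is then also a proof over $X$. Soundness gives $D_X(s,t)\le D_Y(s,t)$, and \eqref{eq:functor} gives equality.

$(4)\Rightarrow(1)$. Let $\Psi$ consist of the axioms
\[
\{x=_{d(x,y)}y\}_{x,y\in X}\Rightarrow s=_{D_X(s,t)}t
\]
for all finite metric spaces $X$ and $s,t\in\Terms X$, where $D$ is computed in $\Phi$. Every model of $\Phi$ satisfies $\Psi$. By locality, every formula $s=_{D_Y(s,t)}t$ follows from $\Psi$ by (Var) and one application of (Ax).

It remains to show that every model $A$ of $\Psi$ satisfies $\Phi$. Take $Y$ to be the carrier of $A$. By soundness, evaluation $(\Terms Y,D_Y)\to A$ is nonexpansive. Let $\tau$ be an assignment into $A$ satisfying the premises of an axiom of $\Phi$ with terms $s,t$ and bound $\epsilon$. These premises still hold after composing $\tau$ with a nonexpansive map into any model of $\Phi$. Hence $D_Y(\tau s,\tau t)\le\epsilon$, and the conclusion holds in $A$.

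$(4)\Leftrightarrow(5)$. This is the argument behind the characterisation in \cite{GHNSW23}. The supremum in the Kantorovich formula is at most $D_X(s,t)$ by \eqref{eq:functor}. Assume locality, let $x_1,\dots,x_n$ be the points in $s$ and $t$, and put $f(x)=(d(x_i,x))_{i\le n}$. This map is nonexpansive on $X$ and isometric on $\{x_1,\dots,x_n\}$. Two uses of locality give $D_{[0,1]^n}(fs,ft)=D_X(s,t)$. Taking $\lambda$ to be the distance from $[fs]$ attains the supremum.

Conversely, if $X\subseteq Y$, every nonexpansive $f\colon X\to[0,1]^n$ extends nonexpansively to $Y$ by
\[
\bar f_i(y)=\min\bigl(1,\inf_{x\in X}(f_i(x)+d(x,y))\bigr).
\]
So the Kantorovich formula gives $D_X(s,t)\le D_Y(s,t)$. \qed

\begin{rem}
Condition (3) is semantic. A continuous theory that is not local has a valid bound which follows from no finite set of hypotheses of the context. No sound finitary calculus can derive this bound, whatever its rules.
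\end{rem}

Every lifting of a finitary $\Set$ monad to $\Met$ is presented by a theory \cite[\S\S7--8]{MSV24}. We can now say when the presentation can be chosen compact.

\begin{cor}\label{cor:lifting}
Let $T$ be a lifting to $\Met$ of a finitary monad on $\Set$, whose distances depend continuously on the metric of a finite generating space. Then $T$ has a compact presentation if and only if it preserves isometric embeddings.
\end{cor}

\subsection{The Role of Continuity}

Continuity cannot be omitted from Theorem~\ref{thm:main}.

\begin{exa}\label{exa:discontinuous}
Take the empty signature and the single axiom
\[
x=_{1/2}z,\ z=_{1/2}y\ \Rightarrow\ x=_{1/2}y.
\]
Write $x\sim y$ if a finite chain with steps at most $\frac12$ joins $x$ to $y$. Put $\delta(x,y)=\min(d(x,y),\frac12)$ if $x\sim y$, and $\delta(x,y)=d(x,y)$ otherwise. Points in different classes are more than $\frac12$ apart, so $\delta$ is a metric satisfying the axiom. Each bound $\delta(x,y)$ has a finite proof. Hence $D_X=\delta$ and the theory is compact. It is not local, as the inclusion $\{0,1\}\subseteq\{0,\frac12,1\}$ shows.
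\end{exa}

For Lipschitz operations, on the other hand, continuity is necessary for locality.

\begin{prop}
Suppose that $\Phi$ imposes a Lipschitz constant on each operation. Then $\Phi$ is local if and only if it is continuous and equivalent to a compact theory.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}, we need only show that locality implies continuity. Let $d,d'$ be metrics on a finite set $X$. The maps $f(x)=d(x,-)$ and $f'(x)=d'(x,-)$ embed $(X,d)$ and $(X,d')$ isometrically in $K=[0,1]^X$. Every term $u$ has a Lipschitz constant $L_u$ valid in all models. By locality,
\begin{align*}
|D_{(X,d)}(s,t)-D_{(X,d')}(s,t)|&=|D_K(fs,ft)-D_K(f's,f't)|\\
&\le(L_s+L_t)\,\|d-d'\|_\infty.\qedhere
\end{align*}
\end{proof}

\section{Finite Proofs in Finite Contexts}\label{sec:finite}

A local theory is compact as soon as its consequences over finite contexts have finite proofs, since a proof over a subspace is a proof over the whole space. Together with Theorem~\ref{thm:main}, the next proposition therefore proves Theorem~\ref{thm:given}.

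\begin{prop}
In a non-contractive theory, every valid formula over a finite context has a finite proof.
\end{prop}

\begin{proof}
Let $X$ be finite. Start from $0$, $1$, the distances in $X$, and the bounds of the individual axioms. Close this well-ordered set under truncated addition and the finitely many given inflationary functions. The resulting set $B$ is well-ordered by Proposition~\ref{prop:higman}.

We claim that if $s=_\epsilon t$ has a finite proof, then so does $s=_bt$ for some $b\in B$ with $b\le\epsilon$. We argue by induction on the proof. For the rules without premises and for the individual axioms, $\epsilon$ is already in $B$. For a weakening, apply the induction hypothesis to the premise. In the remaining cases, namely (Eq), symmetry, (Tri) and the schemes, lower the bounds of the premises into $B$ and apply the same rule or scheme. The new bound lies in $B$, and it is at most $\epsilon$ by monotonicity.

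So each pair of terms has a least finitely provable bound. The finitely provable formulas are therefore closed under (Inf). They are also closed under all other rules, which are finitary. By completeness they include every valid formula.
\end{proof}

\begin{exa}\label{exa:contraction}
Consider the equation $f(x)=x$ with the scheme $x=_\epsilon y\Rightarrow f(x)=_{\epsilon/2}f(y)$. This continuous theory is equivalent to the compact theory $\{x=y\}$. It is not compact, because finite proofs give only positive bounds between distinct points. Thus, once contractions are allowed, compactness of the given axioms is not a property of the monad. The change of axioms in Theorem~\ref{thm:main} is unavoidable.
\end{exa}

All theories in Theorem~\ref{thm:classification} are continuous by Lemma~\ref{lem:scaling}. They are non-contractive because every truncated $\ell^p$ norm is a composite of the unary and binary ones. For these theories, \emph{compactness is therefore the same as locality}. We use this throughout the next two sections.

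\section{Quadratic and Linear Equations}\label{sec:matchings}

We prove Theorem~\ref{thm:classification} for $p<\infty$. For sufficiency, we compute the distance as the cost of an optimal matching. For necessity, we treat a repeated variable as an auxiliary point.

\subsection{Matchings and Splittings}

Suppose that $\Phi$ contains $N_p$. If $s'$ is obtained from $s$ by replacing the point at each occurrence $i$ by a point at distance $a_i$, then induction on $s$ gives
\begin{equation}\label{eq:move}
D_X(s,s')\le\|\vec a\|_p.
\end{equation}

A \emph{matching} $\theta$ of $s,t\in\Terms X$ is a partition of the occurrences of points in $s$ and $t$ into blocks of size one or two. Replacing each occurrence by a variable that names its block gives a quadratic pair $(s_\theta,t_\theta)$. Let $\vec d_\theta$ be the vector of distances between the two points in each block of size two. It involves only points that occur in $s$ or $t$.

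A \emph{splitting} of a variable $z$ in a pair $(u,v)$ replaces some, but not all, occurrences of $z$ by one fresh variable. The original pair is a substitution instance of the new one. A splitting increases the number of variables and preserves the number of occurrences, so it can be repeated only finitely often.

Suppose that $z$ has $k$ occurrences in $(u,v)$. Let $(u^*,v^*)$ be obtained by replacing them with fresh variables $z_1,\dots,z_k$. For $0<r\le1$, let $S_r$ be the set of variables of $(u^*,v^*)$, and let $S_r^+=S_r\cup\{z\}$. We make these metric spaces by putting
\[
d(z_i,z_j)=r\quad(i\ne j),\qquad d(z,z_i)=r/2,
\]
with distance $1$ between all other distinct points.

\subsection{The Sum Metric}

Let $\Phi=U\cup N_1$ with $U$ unconditional. Write $\Delta(u,v)$ for the least $\epsilon$ such that $u=_\epsilon v$ holds unconditionally in all models of $\Phi$.

A \emph{path} over $X$ is a finite sequence of terms related by steps of two kinds. Here $C[-]$ is a term with one hole.
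\begin{itemize}
\item A \emph{rewrite} relates $C[\sigma u]$ and $C[\sigma v]$, in either direction, where $\sigma$ is a substitution and $u,v$ are the two sides of an axiom of $U$. Its cost is the bound of the axiom.
\item A \emph{move} relates $C[x]$ and $C[y]$, for $x,y\in X$. Its cost is $d(x,y)$.
\end{itemize}
The infimum of the total costs of paths from $s$ to $t$, truncated at $1$, equals $D_X(s,t)$. Indeed, each step is sound by $N_1$. Conversely, the truncated infimum satisfies the hypotheses of Lemma~\ref{lem:comparison}, where $N_1$ is checked by changing one argument at a time.

\begin{prop}\label{prop:quadratic}
If $U$ is quadratic, then
\begin{equation}\label{eq:quadratic}
D_X(s,t)=\min\Bigl(1,\ \min_\theta\bigl(\Delta(s_\theta,t_\theta)+\|\vec d_\theta\|_1\bigr)\Bigr),
\end{equation}
where $\theta$ ranges over the matchings of $s,t$. In particular, $\Phi$ is local.
\end{prop}

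\begin{proof}
Given $\theta$, move one point of each two-element block onto the other. This costs $\|\vec d_\theta\|_1$ and produces a substitution instance of $(s_\theta,t_\theta)$. This proves $\le$.

For $\ge$, take a path $s=u_0,\dots,u_m=t$. If $m=0$, match corresponding occurrences. Otherwise form a multigraph whose vertices are the occurrences of points in $u_0,\dots,u_m$. Each step contributes the following edges:
\begin{itemize}
\item edges joining corresponding occurrences in the two copies of $C[-]$;
\item for a move, an edge joining the displayed occurrences of $x$ and $y$;
\item for a rewrite, and each variable $z$ that occurs twice in the axiom, edges joining corresponding occurrences in the two copies of $\sigma(z)$.
\end{itemize}
Since the axioms are quadratic, a step contributes at most one edge at each vertex. So all degrees are at most two, and the occurrences in $u_0$ and $u_m$ have degree at most one. Each connected component therefore contains at most two occurrences from $u_0$ and $u_m$. The components thus define a matching $\theta$ of $s,t$.

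Relabel every occurrence along the path by its component. Each rewrite remains a rewrite by the same axiom, and each move becomes an identity. Hence $\Delta(s_\theta,t_\theta)$ is at most the total cost of the rewrites.

In the original path, every edge joins equal points, except for one edge in each move. The triangle inequality along each component shows that $\|\vec d_\theta\|_1$ is at most the total cost of the moves. Adding the two estimates proves $\ge$.
\end{proof}

\begin{lem}\label{lem:split1}
Suppose that $U\cup N_1$ is local, that $\Delta(u,v)=\epsilon<1$, and that $z$ has $k\ge3$ occurrences in $(u,v)$. Then some splitting $(u',v')$ of $z$ has $\Delta(u',v')\le\epsilon$.
\end{lem}

\begin{proof}
Take $r>0$ with $\epsilon+(k-1)r\le1$. By locality and \eqref{eq:move},
\[
D_{S_r}(u^*,v^*)=D_{S_r^+}(u^*,v^*)\le\epsilon+kr/2<\epsilon+(k-1)r.
\]
Choose a path over $S_r$ from $u^*$ to $v^*$ of cost less than $\epsilon+(k-1)r$. It contains no move of cost $1$. Its cost is therefore $c+nr$, where $c$ is the cost of its rewrites and $n$ is the number of moves between distinct points $z_i,z_j$.

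Renaming every $z_i$ to $z$ gives a sequence of rewrites from $u$ to $v$. Hence $c\ge\epsilon$, and so $n<k-1$. The graph on $z_1,\dots,z_k$ whose edges are the moves is thus disconnected.

Rename one component to a fresh variable and the other $z_i$ to $z$. All moves again become identities. We obtain a splitting with
\[
\Delta(u',v')\le c<\epsilon+(k-1)r.
\]
There are finitely many splittings, so one of them works for arbitrarily small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification} for $p=1$]
Sufficiency follows from Proposition~\ref{prop:quadratic}, since locality is invariant under equivalence.

Conversely, suppose that $U\cup N_1$ is local. Axioms with bound $1$ are vacuous. By repeated use of Lemma~\ref{lem:split1}, every other axiom of $U$ is a substitution instance of a valid quadratic axiom with the same bound. These quadratic axioms form the required set $Q$.

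If $U=E$ consists of equations, then $Q$ has only the bound $0$. Its members are consequences of $E$ in equational logic, because every $E$-algebra with the discrete metric is a model of $E\cup N_1$.
\end{proof}

\subsection{The Metrics with \texorpdfstring{$1<p<\infty$}{1<p<infinity}}

Call a matching $\theta$ \emph{admissible} if $(s_\theta,t_\theta)$ is linear and $s_\theta\equiv_Et_\theta$.

\begin{prop}\label{prop:linear}
If $E$ is linear and $1\le p\le\infty$, then $E\cup N_p$ is local, and
\begin{equation}\label{eq:linear}
D_X(s,t)=\min\bigl(\{1\}\cup\{\|\vec d_\theta\|_p\mid\theta\text{ an admissible matching of }s,t\}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\delta$ be the right-hand side. Given an admissible $\theta$, replace each matched point of $s$ by its partner in $t$. The result is $E$-equal to $t$, so $D_X\le\delta$ by \eqref{eq:move}.

For the converse we check the hypotheses of Lemma~\ref{lem:comparison}. Symmetry, $\delta(s,s)=0$ and $\delta(x,y)\le d(x,y)$ are clear. For an instance $\sigma u=\sigma v$ of an equation of $E$, match corresponding occurrences in the two copies of $\sigma(z)$, for each $z$ occurring on both sides. This is admissible and has cost $0$. The union of admissible matchings of the pairs $s_i,t_i$ is an admissible matching of $op(\vec s),op(\vec t)$, which gives $N_p$.

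Finally, let $\theta$ and $\eta$ be admissible for $s,u$ and for $u,t$. No two occurrences in $u$ share a block of either matching. We can thus name the blocks so that $u_\theta$ and $u_\eta$ are the same term, and all blocks not meeting $u$ have distinct fresh names. Then $s_\theta\equiv_Et_\eta$ is a linear equation, and it defines an admissible matching of $s,t$. Each of its pairs comes from a pair of $\theta$ and a pair of $\eta$ sharing an occurrence in $u$. The triangle inequality for $\delta$ now follows from that for $d$ and from Minkowski's inequality.
\end{proof}

\begin{lem}\label{lem:splitp}
Let $1<p<\infty$ and let $E\cup N_p$ be local. If $u\equiv_Ev$ and $z$ occurs at least twice on one side, then some splitting $(u',v')$ of $z$ has $u'\equiv_Ev'$.
\end{lem}

\begin{proof}
Say that a finite list of pairs $(x_i,y_i)$ of points \emph{unifies} $s,t$ if $hs\equiv_Eht$ for every renaming $h$ with $h(x_i)=h(y_i)$ for all $i$. Let $\delta(s,t)$ be the infimum of $\|(d(x_i,y_i))_i\|_p$ over such lists, truncated at $1$. Concatenation of lists gives the triangle inequality and $N_p$. The empty list unifies $E$-equal terms. Hence $\delta\le D_X$ by Lemma~\ref{lem:comparison}.

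Let $z$ occur $k_1$ times in $u$ and $k_2$ times in $v$, and put $k=k_1+k_2$. Then
\[
\tfrac12\bigl(k_1^{1/p}+k_2^{1/p}\bigr)<(k-1)^{1/p}.
\]
For $k\ge3$, concavity bounds the left side by $(k/2)^{1/p}$, which suffices. For $k=2$ we have $\{k_1,k_2\}=\{0,2\}$, and the inequality holds because $p>1$.

Choose $r>0$ with $(k-1)^{1/p}r\le1$. By locality and \eqref{eq:move},
\[
D_{S_r}(u^*,v^*)=D_{S_r^+}(u^*,v^*)\le\bigl(k_1^{1/p}+k_2^{1/p}\bigr)r/2<(k-1)^{1/p}r.
\]
So $u^*,v^*$ are unified by a list of fewer than $k-1$ pairs $(z_i,z_j)$. These pairs form a disconnected graph on $z_1,\dots,z_k$. Renaming one component to a fresh variable and the rest to $z$ gives the splitting.
\end{proof}

By repeated splitting, if $E\cup N_p$ is local then every equation of $E$ is an instance of a linear consequence of $E$. Together with Proposition~\ref{prop:linear}, this proves Theorem~\ref{thm:classification}(2).

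\section{Couplings}\label{sec:couplings}

A \emph{coupling} of $s,t\in\Terms X$ is a term $w\in\Terms{X\times X}$ with $\pi_1w\equiv_Es$ and $\pi_2w\equiv_Et$. Unlike a matching, it can send one occurrence to several places.

Both parts of this section test Gluing on the following spaces. Given $f,g,s,t$ as in that property, let $G=A\sqcup B$ and $h=[f,g]\colon G\to C$. Distinct points of $G$ are at distance $\frac12$ if they lie in the same fibre of $h$. Let $G^+=G\sqcup C$, with $d(x,h(x))=\frac14$. All other distinct points are at distance $1$.

In the theories below, moving all points of a term by $\frac14$ moves the term by at most $\frac14$. Since $fs\equiv_Egt$, locality implies
\begin{equation}\label{eq:test}
D_G(s,t)=D_{G^+}(s,t)\le D_{G^+}(s,fs)+D_{G^+}(gt,t)\le\tfrac12.
\end{equation}

\subsection{The Maximum Metric}

Let $\Phi=E\cup N_\infty$. The cost of a coupling is the largest $d(x,y)$ over the pairs $(x,y)$ occurring in it, or $0$ if there are none. Put
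\begin{equation}\label{eq:bottleneck}
\kappa_X(s,t)=\inf\{\mathrm{cost}(w)\mid w\text{ a coupling of }s,t\},\qquad\inf\emptyset=1.
\end{equation}
By \eqref{eq:move}, $D_X\le\kappa_X$. The function $\kappa_X$ is symmetric, vanishes on $E$-equal terms, and has $\kappa_X(x,y)\le d(x,y)$. It satisfies $N_\infty$, since an operation applied to couplings is a coupling. By Lemma~\ref{lem:comparison}, we have $\kappa_X=D_X$ whenever $\kappa_X$ satisfies the triangle inequality.

\begin{proof}[Proof of Theorem~\ref{thm:classification}(3)]
\emph{Sufficiency.} Let $w_1$ couple $s,u$ and let $w_2$ couple $u,t$, with costs $\epsilon_1$ and $\epsilon_2$. The relations $R_i=\{(x,y)\mid d(x,y)\le\epsilon_i\}$ are reflexive. So $\pi_2\colon R_1\to X$ and $\pi_1\colon R_2\to X$ are surjective.

Gluing gives a term over the triples $(x,y,z)$ with $x\,R_1\,y\,R_2\,z$ that projects to $w_1$ and $w_2$, up to $\equiv_E$. Forgetting the middle coordinate gives a coupling of $s,t$ of cost at most $\epsilon_1+\epsilon_2$. Hence $D_X=\kappa_X$ for every $X$.

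Now let $X\subseteq Y$, and let $w$ be a coupling over $Y$ of $s,t\in\Terms X$. We may assume that $X$ has a point $x_0$, since otherwise the terms are closed. By repeated use of Independence, the occurrences of points of $Y\setminus X$ in $\pi_1w$ can be replaced arbitrarily and independently without affecting $\pi_1w\equiv_Es$. The same holds for $\pi_2w\equiv_Et$.

In $w$, replace each pair with exactly one coordinate $x$ in $X$ by $(x,x)$, and each pair with no coordinate in $X$ by $(x_0,x_0)$. The result is a coupling over $X$ of no greater cost. So $\Phi$ is local.

\emph{Necessity of Independence.} Let $u\equiv_Ev$, with $z$ not occurring in $v$. By locality, $D_{S_1}(u^*,v)=D_{S_1^+}(u^*,v)\le\frac12$. The space $S_1$ is discrete, so it maps nonexpansively into the free $E$-algebra on $S_1$ with the discrete metric. This algebra is a model of $\Phi$, and hence $u^*\equiv_Ev$.

\emph{Necessity of Gluing.} The function $\kappa_G$ takes values in $\{0,\frac12,1\}$. It is invariant under $\equiv_E$ and vanishes only on $E$-equal terms. These facts imply the triangle inequality, so $\kappa_G=D_G$. By \eqref{eq:test}, there is a coupling $w$ of $s,t$ in which every pair lies in one fibre of $h$.

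Since $f$ and $g$ are surjective, there are retractions $\rho_A\colon G\to A$ and $\rho_B\colon G\to B$ that preserve the fibres. Then $(\rho_A\times\rho_B)w$ is a term over $A\times_CB$. Its projections are $E$-equal to $\rho_As=s$ and $\rho_Bt=t$.
\end{proof}

\subsection{Weighted Averages}

We now treat a family of contractive theories. Suppose that $\Sigma$ has no constants and that each $n$-ary operation has weights $\alpha_1,\dots,\alpha_n>0$ with sum $1$. Each term $u$ determines a probability distribution $m_u$, whose support is its set of variables: $m_x$ is the Dirac distribution, and $m_{op(\vec u)}=\sum_i\alpha_im_{u_i}$.

Call $E$ \emph{averaging} if every operation is idempotent modulo $E$, and $u\equiv_Ev$ implies $m_u=m_v$. Let $W_p$ be defined like $N_p$, with the bound functions $(\sum_i\alpha_i\epsilon_i^p)^{1/p}$. The cost of a coupling is now
\[
\mathrm{cost}_p(w)=\Bigl(\sum_{x,y}m_w(x,y)\,d(x,y)^p\Bigr)^{1/p}.
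\]
For convex algebras, $E\cup W_p$ is the theory of the $p$-Wasserstein distance \cite{MPP16}.

\begin{thm}\label{thm:averages}
Let $E$ be averaging and $1<p<\infty$. Then $E\cup W_p$ is compact if and only if $E$ satisfies Gluing and any two terms, over any metric space, have a coupling of least cost. For $p=1$ these conditions are sufficient.
\end{thm}

\begin{proof}
First assume Gluing, with $1\le p<\infty$. Any $s,t$ have a coupling: in $s$, replace each $x$ by the term obtained from $t$ by the renaming $y\mapsto(x,y)$. Its projections are correct by idempotence.

Couplings of $s,u$ and of $u,t$ can be glued along the surjections $\pi_2,\pi_1\colon X\times X\to X$ to a term $w$ over $X^3$. By Minkowski's inequality for $m_w$, forgetting the middle coordinate gives a coupling of $s,t$ whose cost is at most the sum of the two costs. Applying an operation to couplings combines their costs by the bound function of $W_p$. A coupling of cost $0$ exists exactly for $E$-equal terms.

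These facts have two consequences. By Lemma~\ref{lem:comparison}, the infimum of the costs is at most $D_X(s,t)$. By induction on finite proofs, a finitely provable equation holds in $E$, and a finitely provable $s=_\epsilon t$ has a coupling of cost at most $\epsilon$. Conversely, induction on $w$ turns any coupling into a finite proof of $s=_{\mathrm{cost}_p(w)}t$. So $D_X(s,t)$ is the infimum of the costs, and the theory is compact exactly when this infimum is always attained.

It remains to derive Gluing from compactness when $p>1$. The theory is continuous by Lemma~\ref{lem:scaling}, and hence local by Theorem~\ref{thm:main}. By \eqref{eq:test}, $s=_{1/2}t$ has a finite proof over $G$. For terms over $G$, put
\[
\gamma(u,v)=2^{-p}\,|m_u(B)-m_v(B)|.
\]
We show by simultaneous induction on finite proofs that:
\begin{enumerate}[(a)]
\item if $u=v$ is provable, then $u\equiv_Ev$;
\item if $u=_\epsilon v$ is provable, then $\gamma(u,v)\le\epsilon^p$, and in case of equality $u,v$ have a coupling of cost at most $\epsilon$.
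\end{enumerate}
For $\epsilon=1$, the inequality in (b) is always strict. For $\epsilon=0$, (b) gives a coupling of cost $0$, and so $u\equiv_Ev$. The rule (Var) satisfies (b) because distinct points of $G$ are at distance at least $\frac12$. These remarks settle all rules except $W_p$ and (Tri).

For $W_p$ we have
\[
\gamma(op(\vec u),op(\vec v))\le\sum_i\alpha_i\gamma(u_i,v_i)\le\sum_i\alpha_i\epsilon_i^p.
\]
Equality forces equality in every premise, and we apply $op$ to the resulting couplings.

For (Tri) with bounds $a,b$, we may assume $a+b<1$. Then $\gamma\le a^p+b^p\le(a+b)^p$. Since $p>1$, equality forces $ab=0$ and equality in both premises. One premise then relates $E$-equal terms, and the other supplies the coupling.

Finally, $\gamma(s,t)=2^{-p}$, so (b) gives a coupling $w$ of $s,t$ of cost at most $\frac12$. The marginals of $m_w$ are $m_s$ and $m_t$. Hence all pairs in $w$ lie in $A\times B$ and have distance at least $\frac12$. They must all have distance exactly $\frac12$, so $w$ is a term over $A\times_CB$.
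\end{proof}

\section{Applications}\label{sec:applications}

By Theorem~\ref{thm:classification}(2) and Proposition~\ref{prop:linear}, if $E\cup N_p$ is compact for one $p\in(1,\infty)$, then it is compact for all $p\in[1,\infty]$. Negative results therefore need only be proved at $p=1$ and $p=\infty$. The equations of monoids and of commutative monoids are linear, which gives the first row of the table in Section~\ref{sec:results}.

\begin{cor}\label{cor:lattices}
For $p=\infty$, semilattices and all varieties of lattices are compact. No nontrivial variety with a Mal'cev term is compact. This excludes the nontrivial varieties of groups, rings and Boolean algebras.
\end{cor}

\begin{proof}
For semilattices, Independence is vacuous. Gluing holds by taking the join of all $(a,b)\in A\times_CB$ with $a$ in $s$ and $b$ in $t$.

For lattices, $u^*$ lies between the terms obtained from $u$ by substituting $\bigwedge_iz_i$ and $\bigvee_iz_i$ for $z$. Both are $E$-equal to $v$, which gives Independence. Gluing is due to Gumm and Freese \cite{GF21}, and we recall a proof. Restrict $A$ and $B$ to finite sets with the same image that contain the variables of $s$ and $t$. Put
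\[
w=s\Bigl[a\mapsto\bigwedge_{b:\,gb=fa}(a,b)\Bigr]\ \vee\ t\Bigl[b\mapsto\bigwedge_{a:\,fa=gb}(a,b)\Bigr].
\]
With $\mu(c)=\bigwedge f^{-1}(c)$, we have $\pi_1w\equiv_Es\vee\mu gt\equiv_Es\vee\mu fs\equiv_Es$, the last step by monotonicity. The second projection is symmetric.

A Mal'cev term satisfies $q(x,z,z)\equiv_Ex\equiv_Eq(z,z,x)$. Independence would give $q(x,z_1,z_2)\equiv_Ex$, and hence $y\equiv_Eq(x,x,y)\equiv_Ex$.
\end{proof}

For $p=1$, no splitting of $z$ in $z\vee z=z$ holds in a nontrivial semilattice. No splitting of $z$ in $z(x+y)=zx+zy$ holds in $\mathbb Z$. By Lemma~\ref{lem:split1}, semilattices, nontrivial varieties of lattices, Boolean algebras and rings are not compact.

On groups, $N_1$ says that the metric is bi-invariant. The next result completes the table.

\begin{cor}[Converse to Graev's theorem]\label{cor:groups}
For a variety of groups, the free group with a bi-invariant metric preserves isometric embeddings, equivalently the theory is compact, in exactly four cases: trivial groups, groups of exponent $2$, abelian groups, and all groups.
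\end{cor}

\begin{proof}
The usual equations of these four varieties are quadratic. The four varieties form a chain, so it suffices to show that each quadratic group law defines one of them.

Write the law as $w=1$, with $w$ a nonempty reduced word in which each variable occurs at most twice. If some variable occurs once, setting the others to $1$ shows that the law defines the trivial groups. Assume that every variable occurs twice.

If some $x$ occurs twice with the same sign, the law implies $x^2=1$. It also holds in all groups of exponent $2$, since they are abelian.

Otherwise the law holds in all abelian groups. Choose $x$ whose two occurrences are closest together. Since $w$ is reduced, some $y$ occurs between them, and by the choice of $x$ it does so only once. Setting all other variables to $1$ gives commutativity.
\end{proof}

\begin{cor}
Let $p<\infty$. If two sets of equations give compact $\ell^p$ theories, then so do their union and their tensor product.
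\end{cor}

\begin{proof}
The conditions in Theorem~\ref{thm:classification}(1) and (2) are preserved by unions. The tensor product adds equations stating that operations of the two signatures commute, and these are linear.
\end{proof}

\begin{cor}
For each $p\in[1,\infty]$, it is undecidable whether $E\cup N_p$ is compact, given a finite set of equations $E$.
\end{cor}

\begin{proof}
Fix a finitely presented semigroup $H$ with undecidable word problem \cite{Pos47}, and regard its generators as constants. Given words $a,b$, let $E$ consist of associativity, the relations of $H$, and the following equations in new operations $c$ and $\circ$:
\[
c(z,z,x,y)=x,\qquad c(a,b,x,y)=y,\qquad z\circ z=z,\qquad x\circ y=y\circ x.
\]
If $a=b$ in $H$, then $E$ is equivalent to the linear equation $x=y$, and the theory is compact for every $p$.

Otherwise $H$ expands to a nontrivial model of $E$, with $c$ an equality test and $\circ$ the maximum for a linear order. Independence fails for the first equation, and no splitting of $z$ in the third is valid. So the theory is not compact for $p=\infty$ or $p=1$, and hence not for any $p$.
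\end{proof}

For $p<\infty$ and finite $E$, compactness can be decided from a decision procedure for $\equiv_E$. One tests the finitely many iterated splittings of the equations in $E$.

\section{From Metric Spaces to Generalised Metric Spaces}\label{sec:gmet}

A fuzzy relation on $X$ is an arbitrary map $X\times X\to[0,1]$. A category $\GMet$ in the sense of \cite[\S2.3]{MSV24} is a full subcategory of the category $\FRel$ of fuzzy relations, defined by finitary Horn implications. It is closed under products and subspaces.

Our definitions carry over to $\GMet$. Contexts and carriers range over $\GMet$, and its defining implications replace (Met) and (Tri). Compactness now also requires finite proofs of the valid equations, while locality still refers to the distances $D_X$. The case $\GMet=\FRel$ is the setting of \cite{Mio25}.

Let $M$ be the fuzzy relation $\max(a,b)$ on $[0,1]$. It differs from $M^\circ$ only on the diagonal.

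\begin{thm}\label{thm:gmet}
Suppose that $\GMet$ contains $M$, or that it contains $M^\circ$ and all its spaces satisfy $d(x,x)=0$. Then every continuous compact theory over $\GMet$ is local.
\end{thm}

\begin{proof}
A compact theory is finitely witnessed, as before. Repeat the proof of Proposition~\ref{prop:key}, with $M$ in place of $M^\circ$ in the first case. The spaces $Y[R]$ belong to $\GMet$, and facts (a), (b) and (d) hold for the same reasons.

For (c), the constant extension to $Z\times\{1\}$ must be nonexpansive. In the first case, all distances involving these points are $1$, including their self-distances. In the second case, the target point has self-distance $0$.
\end{proof}

The first case covers fuzzy relations and diffuse metric spaces. The second covers pseudometric, quasimetric, semimetric and ultrametric spaces. Over $\FRel$, continuity at distance zero needs an additional argument, which compactness itself provides.

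\begin{cor}
Let $\Phi$ consist of unconditional axioms and of schemes with continuous subhomogeneous bound functions. If $\Phi$ is compact over $\FRel$, then it is local.
\end{cor}

\begin{proof}
We check continuity at a fuzzy relation $d$ on a finite set $X$. For $c<1$, all $d'$ near $d$ satisfy $c\,d\le d'$. The proof of \eqref{eq:scaling} applies unchanged and gives lower semicontinuity.

For upper semicontinuity, note that derivations of equations do not use the distances in the context. Induction on a finite proof of $s=_\epsilon t$ over $(X,d)$ then gives a continuous function $\psi$ with $\psi(d)\le\epsilon$ and $D_{(X,d')}(s,t)\le\psi(d')$ for all $d'$. It is obtained by composing the bound functions used in the proof. Apply this with $\epsilon=D_{(X,d)}(s,t)$.
\end{proof}

For example, the theory of pseudometrics is not local over $\FRel$, since a third point can shorten a distance. This accounts for its non-compactness, observed in \cite{Mio25}.

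\section{Comparison with Relevant Literature}\label{sec:comparison}

\subsection{Comparison with \cite{MSV24} by Mio, Sarkis and Vignudelli}

We use their framework, completeness theorem and construction of free algebras. Their presentation of an arbitrary lifting takes axioms over all contexts, including infinite ones. Corollary~\ref{cor:lifting} identifies the continuous liftings for which a presentation with finite proofs exists.

\subsection{Comparison with \cite{Mio25} by Mio and \cite{MR26} by Mio and Riba}

Compactness and the questions addressed here come from \cite{Mio25}. That paper proves compactness for a family of theories of convex algebras by turning an optimal coupling into a proof. The sufficiency part of Theorem~\ref{thm:averages} uses the same idea. The necessity parts of Theorems~\ref{thm:classification} and~\ref{thm:averages} show that, in those families, every compact theory has a transport formula.

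The main theorem of \cite{MR26} states that a theory is compact exactly when its monad is a restriction of the monad generated by its finitary axioms, compatibly with the inclusion of their algebras. It applies over any relational Horn theory and needs no continuity, so our results do not subsume it. Our criteria use the real-valued nature of distances. In return, they involve only the original monad or the equations.

\subsection{Comparison with Work on Functor Liftings}

Baldan, Bonchi, Kerstan and K\"onig \cite{BBKK18} proved that Kantorovich and Wasserstein liftings preserve isometries. Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW23} proved that isometry preservation characterises Kantorovich functors, and derived characteristic modal logics from it. The equivalence $(4)\Leftrightarrow(5)$ in Theorem~\ref{thm:main} is a form of their result. Its connection with finite proofs is, to our knowledge, new.

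Gluing says that the free-algebra functor weakly preserves pullbacks of surjections, a property studied for varieties in \cite{Gum20,GF21}. Apart from the empty set, Independence says that it preserves pullbacks in which one projection is a bijection. These two properties appear together in \cite{GHNSW25} as a sufficient condition for the existence of a normal lax extension. Theorem~\ref{thm:classification}(3) shows that they are necessary and sufficient for compactness.

\subsection{Comparison with Graev Metrics and Optimal Transport}

Graev \cite{Gra48} extended a metric to a bi-invariant metric on the free group, and showed that distances can be computed from the letters of the words involved. See \cite{DG07} for the description by matchings. Proposition~\ref{prop:quadratic} extends this principle to all quadratic theories, and Lemma~\ref{lem:split1} gives its converse.

Petrache and Z\"ust \cite{PZ17} study the related question of which normed abelian coefficient groups admit optimal transport without branching points. The description of free distances by paths, used in Section~\ref{sec:matchings}, is standard. A weighted version appears in \cite{Pan26}.

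\section{Conclusions and Directions for Future Work}\label{sec:conclusion}

For continuous theories, the existence of an axiomatisation with finite proofs is equivalent to the preservation of isometric embeddings. For varieties with $\ell^p$-nonexpansive operations, it is equivalent to an explicit algebraic condition.

A first open direction concerns given contractive axioms. Locality reduces their compactness to finite contexts, but Example~\ref{exa:contraction} shows that the monad cannot settle that case. We have a criterion only for the averaging theories with $p>1$, and no necessary and sufficient algebraic condition for $p=1$.

A second direction concerns unconditional axioms with positive bounds. For $p=1$ they are covered by Theorem~\ref{thm:classification}. For $p>1$, Theorem~\ref{thm:given} applies, but we do not know a syntactic form of locality.

Finally, Proposition~\ref{prop:key} uses the connectedness of $[0,1]$. It would be interesting to know which other lattices of distances satisfy the same dichotomy.

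\begin{thebibliography}{GHNSW25}

\bibitem[BBKK18]{BBKK18}
P.~Baldan, F.~Bonchi, H.~Kerstan and B.~K\"onig.
Coalgebraic behavioral metrics.
\emph{Logical Methods in Computer Science}, 14(3), 2018.

\bibitem[DG07]{DG07}
L.~Ding and S.~Gao.
Graev metric groups and Polishable subgroups.
\emph{Advances in Mathematics}, 213:887--901, 2007.

\bibitem[GF21]{GF21}
H.~P.~Gumm and R.~Freese.
Free-lattice functors weakly preserve epi-pullbacks.
arXiv:2103.09566, 2021.

\bibitem[GHNSW23]{GHNSW23}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
Kantorovich functors and characteristic logics for behavioural distances.
In \emph{FoSSaCS}, 2023. arXiv:2202.07069.

\bibitem[GHNSW25]{GHNSW25}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
Identity-preserving lax extensions and where to find them.
In \emph{STACS}, 2025.

\bibitem[Gra48]{Gra48}
M.~I.~Graev.
Free topological groups.
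\emph{Izvestiya Akademii Nauk SSSR, Ser.\ Mat.}, 12:279--324, 1948.

\bibitem[Gum20]{Gum20}
H.~P.~Gumm.
Free-algebra functors from a coalgebraic perspective.
In \emph{CMCS}, 2020. arXiv:2001.08453.

\bibitem[Hig52]{Hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proceedings of the London Mathematical Society} (3), 2:326--336, 1952.

\bibitem[Mio25]{Mio25}
M.~Mio.
Compact quantitative theories of convex algebras.
In \emph{MFPS}, 2025. arXiv:2511.04201.

\bibitem[MPP16]{MPP16}
R.~Mardare, P.~Panangaden and G.~Plotkin.
Quantitative algebraic reasoning.
In \emph{LICS}, 2016.

\bibitem[MR26]{MR26}
M.~Mio and C.~Riba.
Compact quantitative equational theories as monad restrictions.
In \emph{MFPS}, 2026. arXiv:2610.13201.

\bibitem[MSV24]{MSV24}
M.~Mio, R.~Sarkis and V.~Vignudelli.
Universal quantitative algebra for fuzzy relations and generalised metric spaces.
\emph{Logical Methods in Computer Science}, 20(4):19, 2024. arXiv:2304.14361.

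\bibitem[Pan26]{Pan26}
D.~Pandey.
Metric preservation under approximate algebraic laws.
arXiv:2610.24927, 2026.

\bibitem[Pos47]{Pos47}
E.~L.~Post.
Recursive unsolvability of a problem of Thue.
\emph{Journal of Symbolic Logic}, 12:1--11, 1947.

\bibitem[PZ17]{PZ17}
M.~Petrache and R.~Z\"ust.
Coefficient groups inducing nonbranched optimal transport.
arXiv:1707.03485, 2017.

\end{thebibliography}

\end{document}
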